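\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Convex free-boundary flow on arbitrary barriers]{Contracting convex hypersurfaces by mean curvature flow with free boundary on arbitrary barriers}
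\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean curvature flow of convex hypersurfaces of any dimension $n\geq2$ with free boundary on a barrier in a Riemannian manifold. No convexity is required of the barrier. If the initial principal curvatures are large enough, the flow stays convex and contracts to a round half-point. The threshold involves the curvatures of the barrier and of the ambient space only up to their first derivatives. This extends a theorem of Hirsch and Li for surfaces on convex barriers in $\R^3$. We also show that a threshold is needed: in every dimension $n\geq 2$, some strictly convex hypersurface in a strictly convex Euclidean domain becomes singular without contracting to a point. A second example shows that convexity can be lost if the first derivative of the barrier's curvature is not controlled.
\end{abstract}

\maketitle

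\section{Introduction}
\label{S:intro}

Huisken \cite{Huisken84} proved that mean curvature flow shrinks every closed convex hypersurface of $\R^{n+1}$, $n\geq2$, to a round point. In a Riemannian manifold the same is true once the principal curvatures exceed a threshold determined by the ambient curvature and its first derivative \cite{Huisken86}.

For hypersurfaces with boundary, the natural Neumann problem asks that the boundary slide along a fixed barrier $S$ and meet it at a right angle. The basic existence theory for this free-boundary flow is due to Stahl \cite{Stahl96a}. Singularities of mean convex solutions were analysed by Edelen \cite{Edelen16} and by Edelen, Haslhofer, Ivaki and Zhu \cite{EHIZ}. Bao and Haslhofer \cite{BH} recently extended the theory of weak flows through cylindrical singularities to non-convex domains. For embedded curves in convex planar domains, Langford and Zhu \cite{LZ} showed that the only finite-time singularity is a round half-point.

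Convergence theorems for $n\geq 2$ have mostly required an umbilic barrier. Stahl \cite{Stahl96b} treated convex hypersurfaces with free boundary on a sphere or a hyperplane (see also \cite{Edelen16}), and Nguyen and Vogiatzi \cite{NV} treated spherical barriers in higher codimension. To our knowledge, the strongest result for general barriers is that of Hirsch and Li \cite{HL}. They proved that a sufficiently convex surface in $\R^3$ with free boundary on a convex barrier contracts to a round half-point, with a threshold depending on two derivatives of the second fundamental form $A_S$ of the barrier. They point to higher dimensions, non-convex barriers and curved ambient spaces as directions for extension. We carry out all three and remove the dependence on the second derivative.

Let $M^{n+1}$ be a complete Riemannian manifold, and let $S\subset M$ be a smooth properly embedded hypersurface without boundary, with a unit normal $\nu_S$. We say that $(M,S)$ has \emph{$\Lambda$-bounded geometry} if
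\begin{equation}
\label{A:bounds}
|\Rm|\leq\Lambda^2,\quad |\bn\Rm|\leq\Lambda^3,\quad \inj M\geq\Lambda^{-1},\quad |A_S|\leq\Lambda,\quad |\nabla_SA_S|\leq\Lambda^2,
\end{equation}
and the normal exponential map of $S$ is an embedding of $S\times(-\Lambda^{-1},\Lambda^{-1})$. The remaining definitions are in Section \ref{S:prelim}.

\begin{theorem}
\label{T:main}
For each $n\geq2$ there is a constant $C_n$ with the following property. Let $(M^{n+1},S)$ have $\Lambda$-bounded geometry. Let $\Sigma_0$ be a compact connected immersed hypersurface with non-empty free boundary on $S$, whose second fundamental form satisfies
\begin{equation}
\label{A:convex}
A>Dg\qquad\text{for some }D\geq C_n\Lambda .
\end{equation}
Then $\Sigma_0$ is a disk. Its free-boundary mean curvature flow $\Sigma_t$ has maximal existence time $T\leq16D^{-2}$, and on $[0,T)$ it satisfies
\begin{equation}
\label{E:main-est}
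A\geq\frac D2\,g,\qquad A\geq\frac{D\sqrt t}{32}\,|A|\,g .
\end{equation}
As $t\to T$, the flow converges uniformly to a point $p\in S$. The rescaled hypersurfaces $(2n(T-t))^{-1/2}\exp_p^{-1}(\Sigma_t)$ converge smoothly, up to the boundary, to the unit hemisphere
\[
\{x\in T_pM:\ |x|=1,\ \ip{x}{\nu_S(p)}\leq0\}.
\]
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{HL}, whose constants are called $K,L_1,L_2$, one can take $\Lambda=C(K+\sqrt{KL_1})$. So Theorem \ref{T:main} contains that result, and $L_2$ is not needed. As in \cite{Huisken86}, only curvatures and their first derivatives enter the threshold.
\end{remark}

\begin{remark}
The tubular neighborhood cannot be dispensed with. Let $S$ consist of the unit spheres centered at $\pm\sqrt{1+\rho^2}\,e_1$ in $\R^{n+1}$. The part of $\{|x|=\rho\}$ outside both spheres is a band which meets them orthogonally and has principal curvatures $1/\rho$.
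\end{remark}

Stahl's theorem needs no threshold, and one might hope that the same holds on every convex barrier. This is false in every dimension $n\geq2$.

\begin{theorem}
\label{T:counter}
For each $n\geq2$ there are a compact convex domain $\Omega\subset\R^{n+1}$, whose smooth boundary has positive principal curvatures, and a compact connected embedded hypersurface $\Sigma_0\subset\Omega$ with free boundary on $\partial\Omega$ and $A>0$, whose flow becomes singular at a finite time $T$ and satisfies $\inf_{t<T}\diam\Sigma_t>0$.
\end{theorem}

After scaling, this shows that the threshold $C_n\Lambda$ is optimal up to the value of $C_n$, even for strictly convex barriers in Euclidean space. Our last result shows that the bound on $\nabla_SA_S$ cannot be deleted from Theorem \ref{T:main}.

\begin{theorem}
\label{T:rough}
For each $n\geq2$ and $\delta>0$ there is a smooth function $f$ on $\R^n$, supported in the open unit ball and with $\|f\|_{C^2}\leq\delta$, such that the flow of the unit upper hemisphere with free boundary on the graph of $f$ acquires a negative principal curvature before its singular time.
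\end{theorem}

We do not determine the best $C_n$. We also do not know whether the convergence statement alone, without \eqref{E:main-est}, holds with a threshold independent of $\nabla_SA_S$.

We now describe the proof of Theorem \ref{T:main}. Following \cite{Edelen16} and \cite{HL}, and in the spirit of \cite{HS99}, we add to $A$ a bounded tensor which makes the conormal $N$ an eigenvector along the boundary. In those free-boundary papers the tensor is built from a fixed extension of $A_S$ to the ambient space. We extend $A_S$ by solving a heat equation on the moving hypersurface, which saves one derivative.

The main difficulty remains after this perturbation. The conormal derivative of $A(N,N)$ contains a term of size $|A|$, which has the wrong sign where the barrier is concave. If $d$ is the distance to $S$, a multiple of $d\,|A|$ would cancel this term. However, the evolution of $d\,|A|$ contains $\ip{\nabla d}{\nabla|A|}$, which cannot be absorbed without uniform pinching. The new ingredient is a function modelled on
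\[
d\,|A|-y\log\frac{d\,|A|}{y},\qquad y=\ip{\nu}{\bn d}.
\]
Its logarithmic part converts the uncontrolled term into one that the Codazzi equation does control. We combine it with a pinching constant that grows like $\sqrt t$, an idea suggested by the interior estimates of Ecker and Huisken \cite{EH}. Once \eqref{E:main-est} is known, a standard blow-up argument based on \cite{Hamilton94} and \cite{HS15} gives the convergence.

Section \ref{S:prelim} fixes notation and describes the shape of very convex free boundary hypersurfaces. Section \ref{S:perturbed} constructs the perturbed second fundamental form. We prove \eqref{E:main-est} in Section \ref{S:pinching} and finish the proof of Theorem \ref{T:main} in Section \ref{S:convergence}. Theorems \ref{T:counter} and \ref{T:rough} are proved in Section \ref{S:examples}.

\section{Preliminary results}
\label{S:prelim}

\begin{notation}
Until the end of Section \ref{S:convergence} we scale so that $\Lambda=1$. The letters $C$ and $c$ denote positive constants depending only on $n$, and $f=O(h)$ means $|f|\leq C|h|$. The connection of $M$ is $\bn$. We identify bilinear forms with endomorphisms, and covectors with vectors.
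\end{notation}

\subsection{The barrier}

Let $d$ be the signed distance to $S$, with the sign for which $\bn d=-\nu_S$ on $S$. Put
\[
\xi=\bn d,\qquad B=\bn^2d .
\]
Along the normal geodesics of $S$, the tensor $B$ solves the Riccati equation $\bn_\xi B+B^2+\Rm(\cdot,\xi,\xi,\cdot)=0$, and its initial value is determined by $A_S$. This equation, its first derivative and \eqref{A:bounds} give
\begin{equation}
\label{E:B}
B(\xi,\cdot)=0,\qquad |B|+|\bn B|\leq C\qquad\text{on }\{|d|\leq c\}.
\end{equation}
By \eqref{A:bounds}, every ball of radius $c$ in $M$ also carries harmonic coordinates in which the metric is uniformly equivalent to the Euclidean one and is bounded in $C^2$ by $C$; see \cite{HH}.

\subsection{Free-boundary mean curvature flow}

An immersion $F:\Sigma^n\to M$ has \emph{free boundary} on $S$ if $F(\partial\Sigma)\subset S$ and the outward unit conormal $N$ of $\partial\Sigma$ equals $\nu_S$. We write $g$ for the induced metric, $\nu$ for a unit normal, $A(v,w)=\ip{\bn_v\nu}{w}$ and $H=\tr A$. A \emph{free-boundary mean curvature flow} is a family of such immersions with $\partial_tF=-H\nu$.

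We use the following standard facts.
\begin{itemize}
\item A smooth compact initial hypersurface generates a unique maximal solution on an interval $[0,T)$. It is smooth for $t>0$, and $A$ is continuous up to $t=0$.
\item While the flow stays in a compact subset of $M$, a bound for $|A|$ gives scale-invariant bounds for all derivatives of $A$, up to $\partial\Sigma$ and away from the initial time. Hence $|A|$ is unbounded if $T<\infty$, and blow-up sequences with bounded curvature subconverge smoothly.
\end{itemize}
These facts are due to Stahl \cite{Stahl96a} in Euclidean space. They rest on local parabolic theory, which applies equally in $M$: in Fermi coordinates for $S$, the flow is locally a graph solving a scalar quasilinear parabolic equation with a homogeneous Neumann condition.

We write $\nabla$ for the induced connections on $T\Sigma$ and on $F^*TM$. The time derivative $\nabla_t$ is the pull-back connection on $F^*TM$ and its tangential part on $T\Sigma$, so that $\nabla_tg=0$. Set
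\[
\Box=\nabla_t-\Delta,\qquad \cL=\Box-|A|^2,\qquad y=\ip{\nu}{\xi}.
\]
Ambient tensors are regarded as tensors along $F$. In particular
\begin{equation}
\label{E:grad-y}
\nabla d=\xi-y\nu,\qquad|\nabla d|^2=1-y^2,\qquad\nabla y=A(\nabla d)+B(\nu,\cdot)|_{T\Sigma}.
\end{equation}
Along $\partial\Sigma$ we have $d=y=0$ and $\nabla d=-N$.

\begin{lemma}
\label{L:evolution}
Let $\iota:T\Sigma\to F^*TM$ be the inclusion. Where $|d|\leq c$, the following hold.
\begin{itemize}
\item[(i)] $\Box Z=-\tr_{T\Sigma}\bn^2Z$ for every ambient tensor field $Z$.
\item[(ii)] $|\nabla\nu|+|\nabla\iota|=O(|A|)$, $\cL\nu=O(1)$ and $\Box\iota=O(1+|A|^2)$.
\item[(iii)] $\Box d=O(1)$, $\cL y=O(1+|A|)$ and $\cL A=O(1+|A|)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\nabla_tZ=-H\bn_\nu Z$ and $\Delta Z=\tr_{T\Sigma}\bn^2Z-H\bn_\nu Z$, which gives (i). Next,
\[
\nabla\nu=A,\qquad \nabla\iota=-A\otimes\nu,\qquad \nabla_t\nu=\nabla H,\qquad \nabla_t\iota=-\nabla H\otimes\nu .
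\]
By the Codazzi equation $\operatorname{div}A=\nabla H+O(1)$, so $\nabla H$ cancels in $\Box\nu$ and $\Box\iota$. This gives (ii). The first two claims of (iii) follow from (i), (ii) and \eqref{E:B}. The last is the evolution equation of $A$ from \cite[Section 3]{Huisken86}.
\end{proof}

The next lemma is a rough form of the boundary identities in \cite{Stahl96b,Edelen16}.

\begin{lemma}
\label{L:boundary}
Let $t>0$, and let $v$ be a unit vector at a point of $\partial\Sigma$ which is either equal to $N$ or tangent to $\partial\Sigma$. Then $(\nabla_NA)(v,v)=O(1+|A|)$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector tangent to $\partial\Sigma$. Since $y=0$ on $\partial\Sigma$, \eqref{E:grad-y} gives $A(N,e)=B(\nu,e)$. The second fundamental form of $\partial\Sigma$ in $\Sigma$ is $O(1)$. So differentiating along $\partial\Sigma$ gives $(\nabla_eA)(N,e)=O(1+|A|)$, and the Codazzi equation proves the claim for $v=e$. Differentiating $y=0$ in time gives $NH=-B(\nu,\nu)H$. The claim for $v=N$ follows by taking the trace.
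\end{proof}

\subsection{Uniformly convex hypersurfaces}

From now on $\kappa$ is a constant which is sufficiently large depending only on $n$.

\begin{lemma}
\label{L:shape}
Let $\Sigma$ be a compact connected hypersurface with non-empty free boundary on $S$ and $A\geq\kappa g$. Then $\Sigma$ is a disk, $\diam\Sigma\leq2\pi/\kappa$, $d>0$ in the interior of $\Sigma$, and
\begin{equation}
\label{E:shape}
\frac\kappa2\,d\leq y\leq1,\qquad\ip{\nabla y}{\nabla d}\geq\frac\kappa2|\nabla d|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Where $|d|\leq c$, \eqref{E:B} gives
\[
B(\nu,\nabla d)=-yB(\nu-y\xi,\nu-y\xi)=O(1-y^2).
\]
With \eqref{E:grad-y}, this proves the last inequality of \eqref{E:shape} on that set.

Fix a component $\Gamma$ of $\partial\Sigma$, and follow the integral curves of $\nabla d$ starting on $\Gamma$. Along them $d$ increases and $y\geq\kappa d/2$. So they stay in $\{d\leq2/\kappa\}$ and never return to $\partial\Sigma$. The derivative of $\arcsin y$ with respect to arclength is at least $\kappa/2$, so each curve has length at most $\pi/\kappa$. It therefore converges to a critical point of $d$, where $y=1$. There $\nabla^2d=B-A<0$, so the limit is a nondegenerate local maximum. Basins of attraction of such maxima are open and $\Gamma$ is connected, so all the curves have the same limit $p_0$.

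A small level set of $d$ around $p_0$ is an $(n-1)$-sphere, which is connected because $n\geq2$. The curves define an injective local diffeomorphism from the compact manifold $\Gamma$ to this sphere, and this map must be onto. Hence the union of the curves with $p_0$ is open and closed in $\Sigma$, and equals $\Sigma$. All the assertions follow.
\end{proof}

\begin{convention}
\label{C:setup}
Let $\Sigma_t$ be the flow in Theorem \ref{T:main}, and put $\kappa=D/4$. The inequality $A>4\kappa g$ persists for a short time. We may therefore restart the flow at a small positive time and assume that it is smooth up to $t=0$. The estimates for the original flow follow by letting that time tend to zero. Let $t_*\in(0,T]$ be maximal such that $A>\kappa g$ on $[0,t_*)$. In Sections \ref{S:perturbed} and \ref{S:pinching} we work on this interval, where Lemma \ref{L:shape} applies.
\end{convention}

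\begin{lemma}
\label{L:confine}
We have $t_*\leq\kappa^{-2}$. Moreover, there is a point $o\in S$ such that $\Sigma_t$ lies in the ball of radius $C/\kappa$ about $o$ for all $t<t_*$.
\end{lemma}

\begin{proof}
At the maximum of $d$ on $\Sigma_t$ we have $\partial_td=-H\leq-n\kappa$. Since $0\leq d\leq2/\kappa$, the first claim follows.

Take $o$ on the boundary of $\Sigma_0$, and let $r$ be the distance from $o$. If a geodesic of length $r\leq c$ joins $o$ to another point of $S$, then $d$ vanishes at both ends and has bounded second derivative along it. Hence $\ip{\bn r}{\xi}=O(r)$ on $S$ near $o$. For a suitable $K=K(n)$, the function $\varrho=r^2(1+Kd)$ thus satisfies $N\varrho<0$ at boundary points with $0<r\leq c$. After decreasing $c$, we also have $\bn^2\varrho>0$ and $r^2/2\leq\varrho\leq2r^2$ on $\{r\leq c\}$. So $\Box\varrho<0$ there, and $\max_{\Sigma_t}\varrho$ is nonincreasing. Initially $r\leq2\pi/\kappa$, which proves the second claim.
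\end{proof}

\section{Perturbed second fundamental form}
\label{S:perturbed}

\subsection{The perturbation tensor}

Our hypotheses do not bound $\bn^2B$, so we cannot estimate $\Box B$. We replace $B$ by a solution of the heat equation with the same boundary values.

\begin{lemma}
\label{L:Q}
There are a section $Q$ of $F^*(T^*M\otimes T^*M)$ and a function $\psi$, both continuous on $\Sigma\times[0,t_*)$, such that for $t>0$ the section $Q$ is smooth, $\psi$ is smooth away from $\partial\Sigma$, and
\begin{equation}
\label{E:Q}
\Box Q=0,\qquad|Q-B|\leq C\sqrt y,\qquad0\leq\psi\leq Cy,\qquad\Box\psi\leq-|\nabla Q|^2+C|A|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:confine}, the flow stays well inside one harmonic coordinate chart. The components of $B$ in this chart have Lipschitz constant at most $C$. For $0\leq r\leq1$, let $B_r$ be obtained by mollifying these components at scale $cr$, with $B_0=B$. Then $B_r(x)$ is smooth in $(x,r)$ and $|B_r-B|\leq Cr$. Its first derivatives in $(x,r)$ are bounded by $C$, and its second derivatives by $C/r$. Define
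\[
Q_0=B_y\circ F,\qquad W=|\nabla y|^2+|A|^2y^2 ,
\]
so that the mollification parameter at each point is the value of $y$. By \eqref{E:shape},
\[
W\geq\frac{\kappa^2}4(1-y^2)+\kappa^2y^2\geq\frac{\kappa^2}4 .
\]
Lemma \ref{L:evolution} gives $y\,\Box y=|A|^2y^2+O(\sqrt W)$. In the interior of $\Sigma$, the chain rule therefore yields
\[
|\nabla Q_0|\leq C|A|,\qquad|\Box Q_0|\leq C\,\frac{1+|\nabla y|^2}{y}+C|\Box y|\leq\frac{CW}{y}.
\]
Since $\kappa$ is large, we also get
\[
\Box\sqrt y=\frac{2y\,\Box y+|\nabla y|^2}{4y^{3/2}}\geq\frac{W-C\sqrt W}{4y^{3/2}}\geq\frac{W}{8y}.
\]

Let $Q$ solve the linear equation $\Box Q=0$ with $Q=Q_0$ on $\partial\Sigma$ and at $t=0$. Put $q=Q-Q_0$. Where $q\neq0$ we have $\Box|q|\leq|\Box Q_0|\leq C\,\Box\sqrt y$. The maximum principle gives $|q|\leq C\sqrt y$, and hence $|Q-B|\leq C\sqrt y$. Consequently
\[
\Box|q|^2\leq-2|\nabla q|^2+\frac{CW}{\sqrt y}.
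\]
On the other hand,
\[
\Box y^{3/2}=\frac32\sqrt y\,\Box y-\frac{3|\nabla y|^2}{4\sqrt y}\leq C|A|^2-\frac{3W}{4\sqrt y}.
\]
Since $2|\nabla q|^2\geq|\nabla Q|^2-C|A|^2$, the function $\psi=|q|^2+Ky^{3/2}$ has the required properties for a suitable $K=K(n)$.
\end{proof}

\subsection{Properties of the perturbed form}

\begin{definition}
For $v,w\in T\Sigma$, let
\[
\omega(v)=Q\big(\nu,\,v-\ip v\xi\xi\big),\qquad P(v,w)=\omega(v)\ip\xi w+\omega(w)\ip\xi v .
\]
The \emph{perturbed second fundamental form} is $\tA=A+P$. We write $\lambda$ for its smallest eigenvalue and set
\[
U=|\tA|,\qquad V=\sqrt{U^2+|\nabla Q|^2},\qquad X=\nabla\log U,\qquad E=\nabla\tA-X\otimes\tA .
\]
\end{definition}

Along $\partial\Sigma$, the tensor $P$ agrees with the perturbations used in \cite{Edelen16,HL}. Since $|P|\leq C$ and $\kappa$ is large,
\begin{equation}
\label{E:compare}
\lambda\geq\kappa/2,\qquad U\geq\kappa,\qquad U^2/2\leq|A|^2\leq2U^2 .
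\end{equation}

\begin{proposition}
\label{P:tilde}
For $0<t<t_*$ the following hold.
\begin{itemize}
\item[(i)] $\cL\tA=O(V^2)$ and $\cL U\leq CV^2-|E|^2/U$.
\item[(ii)] $\tA(\nabla d)=\nabla y+O(\sqrt y)$.
\item[(iii)] $|UX-\tA(X)|\leq C(|E|+V)$.
\item[(iv)] At each point of $\partial\Sigma$, the form $\tA$ has an orthonormal eigenbasis whose members $v$ all satisfy $(\nabla_N\tA)(v,v)=O(U)$. In particular $NU=O(U)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The tensor $P$ is a sum of contractions of $Q$ with $\nu$, $\xi$ and $\iota$. By Lemma \ref{L:evolution} and \eqref{E:Q},
\[
\nabla P=O(V),\qquad \Box P=O(U^2+U|\nabla Q|).
\]
Hence $\cL\tA=O(V^2)$. Since $|E|^2=|\nabla\tA|^2-|\nabla U|^2$, we have $U\cL U=\ip{\tA}{\cL\tA}-|E|^2$, which gives the second claim.

(ii) We have
\[
\tA(\nabla d)=A(\nabla d)+\omega(\nabla d)\nabla d+(1-y^2)\,\omega .
\]
Here $\omega(\nabla d)=Q(\nu,y^2\xi-y\nu)=O(y)$. By \eqref{E:B} and \eqref{E:Q}, $\omega=B(\nu,\cdot)|_{T\Sigma}+O(\sqrt y)$. Now compare with \eqref{E:grad-y}.

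(iii) The Codazzi equation gives $\nabla_k\tA_{ij}-\nabla_i\tA_{kj}=O(V)$. Tracing over $i$ and $j$, we find
\[
\sum_i(E_{kii}-E_{iki})=-\big((\tr\tA)X-\tA(X)\big)_k+O(V).
\]
Each eigenvalue $\lambda_i$ of $\tA$ satisfies $0\leq U-\lambda_i\leq\tr\tA-\lambda_i$. Therefore
\[
|UX-\tA(X)|\leq|(\tr\tA)X-\tA(X)|\leq C(|E|+V).
\]

(iv) On $\partial\Sigma$ we have $y=0$, so $\nabla y$ is parallel to $N$. By (ii), $N$ is an eigenvector of $\tA$. Complete it to an orthonormal eigenbasis, whose other members are then tangent to $\partial\Sigma$. For $v$ in this basis,
\[
(\nabla_NP)(v,v)=2(\nabla_NQ)\big(\nu,v-\ip v\xi\xi\big)\ip\xi v+O(U).
\]
The first term vanishes, since $v$ is either parallel or orthogonal to $\xi$. Lemma \ref{L:boundary} completes the proof.
\end{proof}

\section{Preservation of convexity and curvature pinching}
\label{S:pinching}

\subsection{A function to absorb the boundary terms}

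For $0<t<t_*$, put
\[
s=\frac d{\sqrt t},\qquad\gamma=e^{-s},\qquad\varphi=\sqrt t\,(1-\gamma),\qquad a=\varphi U,\qquad z=\gamma y .
\]
Then $\nabla\varphi=\gamma\nabla d$ and $0\leq\varphi\leq\min\{d,\sqrt t\}$. The functions $a$ and $z$ are positive in the interior of $\Sigma$ and vanish on $\partial\Sigma$. Define
\[
\Phi=\begin{cases}a-z\log(a/z)&\text{if }z<a,\\ z&\text{if }z\geq a.\end{cases}
\]
The elementary inequalities $\log x\leq x-1$ and $\log x\leq x/2$ show that
\begin{equation}
\label{E:Phi-bounds}
\max\{z,a/2\}\leq\Phi\leq\max\{z,a\}\leq1+\sqrt t\,U .
\end{equation}
In particular, $\Phi$ is continuous and vanishes on $\partial\Sigma$. The point of the next estimate is that its right-hand side contains no term in $X$.

\begin{proposition}
\label{P:Phi}
Near each interior point with $0<t<t_*$ there is a smooth function $\hat\Phi\leq\Phi$ which agrees with $\Phi$ at that point and satisfies there
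\[
\cL\hat\Phi\leq C\big(|E|+V^2+t^{-1}\big).
\]
\end{proposition}

\begin{proof}
Recall that $t\leq1$ and $U\geq1$, and note that $Ut^{-1/2}\leq U^2+t^{-1}$. From $\Box d=O(1)$ we get $\Box\varphi=O(t^{-1/2})$ and $\Box\gamma=O(\gamma(1+s)/t)$. Proposition \ref{P:tilde}(i) and Lemma \ref{L:evolution} then give
\begin{align}
\cL a&\leq C(V^2+t^{-1})-2U\ip{\nabla\varphi}{X},\label{E:La}\\
\cL z&=\frac{2\gamma}{\sqrt t}\ip{\nabla d}{\nabla y}+O\Big(\gamma U+\frac{z(1+s)}t\Big).\label{E:Lz}
\end{align}
By \eqref{E:shape} and \eqref{E:grad-y}, the first term on the right of \eqref{E:Lz} lies between $0$ and $CUt^{-1/2}$. Also $z(1+s)^2\leq C$. If $z\geq a$ at the point, we may therefore take $\hat\Phi=z$.

Suppose that $b:=z/a<1$, and take $\hat\Phi=\Phi=a+z\log b$. This expression is homogeneous of degree one in $(a,z)$, so the chain rule gives
\begin{equation}
\label{E:LPhi}
\cL\Phi=(1-b)\cL a+(1+\log b)\cL z-z|\nabla\log b|^2 .
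\end{equation}

We first estimate the middle term. From $y\geq\kappa d/2$ and $\varphi\leq d$ we get $b\geq\gamma/U$. Hence $|\log b|\leq s+\log U$, and so
\[
(1+|\log b|)\gamma U\leq CU^2 .
\]
Since $b(1+|\log b|)^2$ is bounded for $0<b<1$, we also have
\[
(1+|\log b|)\,z(1+s)\leq z(1+s)^2+ab(1+|\log b|)^2\leq C(1+\sqrt t\,U).
\]
The first term of \eqref{E:Lz} is nonnegative and is multiplied by $1+\log b\leq1$. Thus
\begin{equation}
\label{E:middle}
(1+\log b)\cL z\leq C(U^2+t^{-1}).
\end{equation}

It remains to estimate the gradient terms
\[
I:=-2(1-b)U\ip{\nabla\varphi}X-z|\nabla\log b|^2 .
\]
Let $Y=\nabla\log(z/\varphi)$. Then $\nabla\log b=Y-X$ and $zY=\nabla z-bU\nabla\varphi$. Expanding the square, we obtain the identity
\[
I=-2\ip{U\nabla\varphi-\nabla z}{X}-z|X|^2-z|Y|^2 .
\]
By Proposition \ref{P:tilde}(ii),
\[
U\nabla\varphi-\nabla z=\gamma(U\nabla d-\nabla y)+\frac z{\sqrt t}\nabla d
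=\gamma\big(U\nabla d-\tA(\nabla d)\big)+O\Big(\gamma\sqrt y+\frac z{\sqrt t}\Big).
\]
We now use the symmetry of $\tA$, Proposition \ref{P:tilde}(iii) and Young's inequality:
\[
I\leq C(|E|+V)+C\Big(\gamma\sqrt y+\frac z{\sqrt t}\Big)|X|-z|X|^2\leq C(|E|+V)+C\Big(\gamma+\frac zt\Big).
\]
Since $\gamma\leq1$ and $z\leq1$, this estimate together with \eqref{E:La}, \eqref{E:LPhi} and \eqref{E:middle} proves the proposition.
\end{proof}

\subsection{The main estimate}

We prove two inequalities simultaneously. The first is the pinching estimate. The second is a lower bound for $\lambda$, and each is used at a point of equality in the other.

\begin{theorem}
\label{T:pinching}
If $\kappa$ is sufficiently large depending only on $n$, then $t_*=T$, and on $[0,T)$ we have
\[
A\geq2\kappa g,\qquad A\geq\frac{\kappa\sqrt t}8|A|\,g .
\]
\end{theorem}

\begin{proof}
Let $\eps=\eps(t)=\kappa\sqrt t/4$, so that $\eps\leq1/4$ by Lemma \ref{L:confine}. Let $w=\erfc\big(d/(2\sqrt t)\big)\in(0,1]$. As a function of $(d,t)$, $w$ satisfies $w_t=w_{dd}\geq0$ and $|w_d|\leq(\pi t)^{-1/2}$. Since $|\nabla d|\leq1$, it follows that
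\begin{equation}
\label{E:w}
\Box w\geq-Ct^{-1/2}\quad\text{on }\Sigma,\qquad Nw=(\pi t)^{-1/2}\quad\text{on }\partial\Sigma .
\end{equation}
Consider the functions
\begin{align*}
G_1&=\lambda-\kappa-\eps U-K_1\Phi-K_3\psi,\\
G_2&=\lambda-3\kappa+K_2w+K_4\sqrt t-K_3\psi .
\end{align*}
The constants $K_1,K_2,K_3,K_4$ will be chosen in this order, depending only on $n$, and $\kappa$ is taken large afterwards. In this proof $C$ is independent of the $K_i$, while $C'$ may depend on them.

For small $t>0$ we have $\lambda\geq4\kappa-C$, so $G_1$ and $G_2$ are positive by \eqref{E:Phi-bounds} and \eqref{E:Q}. Suppose that one of them vanishes for a first time $t_0\in(0,t_*)$, at a point $x_0$. Both are nonnegative up to time $t_0$.

\vspace{1ex}
\emph{Claim: if $G_1(x_0,t_0)=0$ then $\sqrt{t_0}\,U\geq2$ there, and if $G_2(x_0,t_0)=0$ then $\sqrt{t_0}\,U\leq12$ there.}
\vspace{1ex}

If $G_1=0$, then $G_2\geq0$ and \eqref{E:Phi-bounds} give
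\[
(\kappa/4+K_1)\sqrt{t_0}\,U\geq2\kappa-C'\geq\kappa ,
\]
and we may assume $K_1\leq\kappa/4$. If $G_2=0$, then $\lambda\leq3\kappa+C'\leq4\kappa$, so $G_1\geq0$ gives $\eps U\leq3\kappa$. This proves the claim.

Let $v$ be a unit eigenvector for $\lambda$ at $(x_0,t_0)$. If $x_0\in\partial\Sigma$, we take $v$ from the basis in Proposition \ref{P:tilde}(iv). Extend $v$ by parallel transport, first along geodesics from $x_0$ and then in time with respect to $\nabla_t$. Then $\tA(v,v)\geq\lambda$, with equality at $(x_0,t_0)$.

\vspace{1ex}
\emph{The boundary case.} Suppose that $x_0\in\partial\Sigma$ and $G_1(x_0,t_0)=0$. By \eqref{E:Phi-bounds} and \eqref{E:Q}, the smooth function
\[
\hat G_1=\tA(v,v)-\kappa-\eps U-K_1\varphi U/2
\]
is at least $G_1$ and vanishes at $(x_0,t_0)$. So $N\hat G_1\leq0$ there. But $\varphi=0$ and $N\varphi=-1$ on $\partial\Sigma$, so Proposition \ref{P:tilde}(iv) gives
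\[
N\hat G_1\geq-CU+K_1U/2 .
\]
This is a contradiction once $K_1$ is large.

If instead $G_2(x_0,t_0)=0$, we use $\hat G_2=\tA(v,v)-3\kappa+K_2w+K_4\sqrt t$ in the same way. By \eqref{E:w} and the claim,
\[
N\hat G_2\geq-CU+\frac{K_2}{\sqrt{\pi t_0}}\geq\Big(\frac{K_2}{\sqrt\pi}-12C\Big)\frac1{\sqrt{t_0}} .
\]
This is a contradiction once $K_2$ is large.

\vspace{1ex}
\emph{The interior case.} Suppose that $x_0$ is an interior point. Now let $\hat G_i$ be obtained from $G_i$ by replacing $\lambda$ with $\tA(v,v)$ and $\Phi$ with the function $\hat\Phi$ of Proposition \ref{P:Phi}. Then $\hat G_i\geq G_i$. If $G_i(x_0,t_0)=0$, it follows that $\cL\hat G_i=\Box\hat G_i\leq0$ at $(x_0,t_0)$.

For $i=1$, we use Propositions \ref{P:tilde}(i) and \ref{P:Phi}, together with \eqref{E:Q} and $\cL\psi\leq\Box\psi$. They give
\[
\cL\hat G_1\geq\kappa|A|^2-\frac{\kappa U}{8\sqrt{t_0}}+\frac{\eps|E|^2}U-CV^2-CK_1\big(|E|+V^2+t_0^{-1}\big)+K_3\big(|\nabla Q|^2-CU^2\big).
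\]
Choose $K_3$ so that the total coefficient of $|\nabla Q|^2$ is nonnegative. By the claim, $t_0^{-1/2}\leq U/2$, and therefore
\[
\frac{\eps|E|^2}U-CK_1|E|\geq-\frac{C'U}{\eps}\geq-\frac{2C'U^2}{\kappa}.
\]
With \eqref{E:compare}, we obtain $\cL\hat G_1\geq(\kappa/2-\kappa/16-C')U^2>0$, a contradiction.

For $i=2$, \eqref{E:w} gives
\[
\Box\hat G_2\geq\lambda|A|^2-CV^2+K_3\big(|\nabla Q|^2-CU^2\big)+\frac{K_4/2-CK_2}{\sqrt{t_0}} .
\]
Increase $K_3$ if necessary and take $K_4\geq2CK_2$. Then $\Box\hat G_2\geq(\kappa/4-C')U^2>0$, again a contradiction.

\vspace{1ex}
Thus $G_1$ and $G_2$ are positive on $(0,t_*)$. From $G_2>0$ we get $A\geq(3\kappa-C')g\geq2\kappa g$, which forces $t_*=T$. From $G_1>0$ we get $A\geq(\kappa-C+\eps U)g\geq\eps|A|g/2$.
\end{proof}

Since $\kappa=D/4$, Theorem \ref{T:pinching} and Lemmas \ref{L:shape} and \ref{L:confine} prove all of Theorem \ref{T:main} except the convergence.

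\section{Convergence to a round half-point}
\label{S:convergence}

We use three known results about connected hypersurfaces without boundary in $\R^{n+1}$, $n\geq2$.
\begin{itemize}
\item[(a)] A complete immersed hypersurface with $A>0$ is embedded and bounds a convex region \cite{Sacksteder}.
\item[(b)] Such a hypersurface is compact if $A\geq\eps_0Hg$ for some $\eps_0>0$ \cite{Hamilton94}.
\item[(c)] A closed convex ancient mean curvature flow with $A\geq\eps_0Hg$, for a fixed $\eps_0>0$, is a family of shrinking spheres \cite[Theorem 1.1]{HS15}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}]
The flow stays in a compact set and $T<\infty$, so $|A|$ is unbounded. By \eqref{E:main-est}, there is $\eps_0>0$ with $A\geq\eps_0Hg$ for $t\geq T/2$.

Let $t_k\to T$ be any sequence. Let $m_k$ be the maximum of $|A|$ on $\Sigma\times[0,t_k]$, attained at $(x_k,s_k)$. Then $m_k\to\infty$ and $s_k\to T$. Rescale parabolically by $m_k$ about $(F(x_k,s_k),s_k)$, and pass to a subsequence such that $m_k^2(t_k-s_k)\to\tau\in[0,\infty]$. A further subsequence converges smoothly, in the pointed sense, to a complete connected ancient flow in $\R^{n+1}$ defined up to time $\tau$. The limit satisfies $A\geq\eps_0Hg\geq0$ and $|A|\leq1$, and $|A|=1$ at the base point at time $0$.

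The limit has either no boundary or free boundary on a hyperplane. In the second case we double it by reflection. The double is smooth, because the even reflection of a local graph with zero Neumann data is a classical solution of the flow equation. The resulting flow has bounded curvature and is not flat at time $0$, so $H>0$ everywhere by the maximum principle. By (a), (b) and (c), it is a shrinking sphere.

The limit is compact and $\Sigma$ is connected, so the convergence takes place on all of $\Sigma$. As $\partial\Sigma\neq\emptyset$, the limit before doubling is a shrinking hemisphere. Its curvature is strictly increasing in time, which forces $\tau=0$. Hence the hypersurfaces $\Sigma_{t_k}$ themselves, rescaled by $m_k$, subconverge smoothly to a hemisphere.

Define $r(t)$ by $|\Sigma_t|=|\mathbb S^n_+|\,r(t)^n$. Since the sequence $t_k$ was arbitrary, as $t\to T$ we have
\[
r(t)\to0,\qquad \diam\Sigma_t\leq Cr(t),\qquad \sup_\Sigma|r(t)A-g|\to0 .
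\]
The identity $\frac{d}{dt}|\Sigma_t|=-\int H^2$ now gives $(r^2)'=-2n+o(1)$. Thus $r^2=(2n+o(1))(T-t)$, and $|A|\leq C(T-t)^{-1/2}$ near $T$. Integrating the speed, we see that $F(\cdot,t)$ converges uniformly to a point $p\in S$, and that $\Sigma_t$ lies within distance $C\sqrt{T-t}$ of $p$ for $t$ near $T$.

Every sequence of parabolic blow-ups at $(p,T)$ therefore subconverges to a shrinking hemisphere of radius $\sqrt{-2nt}$ in $T_pM$, with boundary on $T_pS$. This hemisphere stays within distance $C\sqrt{-t}$ of the origin for all $t<0$, so it is centered at the origin. Since $d\geq0$, it lies in $\{\ip x{\nu_S(p)}\leq0\}$. The limit is thus unique, and the whole family converges.
\end{proof}

\section{Necessity of the hypotheses}
\label{S:examples}

In this section the ambient space is Euclidean, and the letters of the preceding sections are freed for other uses.

\subsection{A convex hypersurface which does not contract to a point}

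The domain will be long and thin, with balls as cross-sections. The cross-sections of $\Sigma_0$ will be spherical caps orthogonal to these balls. Two of the caps are almost equatorial disks and survive for a long time, while a cap between them disappears quickly. Tilting the line of centers makes this compatible with convexity.

\begin{proof}[Proof of Theorem \ref{T:counter}]
We will choose constants $t_1,\eta,m,r,\eps$ in this order.

\vspace{1ex}
\emph{Step 1: a nested family of caps.} For $z\in\R^n$ and $s\geq0$, put
\[
\zeta=z+se_n,\qquad R^2=9-8s,\qquad\Theta(s,z)=|\zeta|^2-R^2 .
\]
On $\{\Theta\leq0\}$ we have $|\zeta|\leq3$, so $\Theta_s=2\zeta_n+8>0$.

Define $t_1$ by $\frac3{200}e^{t_1/10}=2$. Choose $0<\eta<\frac1{200}$ with $2\sqrt5\,\eta\leq\frac14e^{-3nt_1}$. Choose a smooth positive function $b$ on $[0,1]$ such that
\begin{itemize}
\item $b(0)=\frac1{200}$, $b(\frac12)=\eta$ and $b(1)=1$;
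\item $b'\geq-\frac1{50}$ everywhere, and $b\leq\frac1{50}$ on $[0,\frac12]$;
\item $b'\geq14b$ wherever $b\geq\frac1{50}$.
\end{itemize}
On the set $\{\Theta\leq0,\ s\leq1\}$, where $1\leq R\leq3$, define
\[
W=R^2+|\zeta|^2\in[1,18],\qquad f=\zeta_n+bW,\qquad u=-\frac{2R\zeta_n}W\in[-1,1],\qquad\beta=2Rb .
\]
Then $\beta-u=2Rf/W$, and
\[
f_s=1+b(2\zeta_n-8)+b'W\geq1-14b+b'W>0 .
\]
Moreover, $\zeta\cdot D_zu=0$ on $\{\Theta=0\}$. For fixed $s$, the set $\{f=0\}$ is a spherical cap orthogonal to $\{\Theta=0\}$ if $\beta<1$, a single point if $\beta=1$, and empty if $\beta>1$. Where $b\leq\frac1{50}$ we have $\beta<1$, and elsewhere $\beta'/\beta=b'/b-4/R^2>0$. Since $\beta(1)=2$, the function $\beta$ crosses the value $1$ exactly once, at a point of $(\frac12,1)$.

\vspace{1ex}
\emph{Step 2: the initial data.} Substitute
\[
s=\sigma(X)=-\frac1m\log(1-X^2),\qquad|X|<1 .
\]
Then $\sigma''>0$ and $\sigma''\geq m(\sigma')^2$. From now on we regard all the functions above as functions of $(X,z)$. The Hessian of $\Theta$ is
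\[
2|dz+\sigma'e_n\,dX|^2+\Theta_s\sigma''\,dX^2,
\]
which is positive definite on $\{\Theta\leq0\}$. So this set is a compact convex domain, and its boundary is smooth and has positive principal curvatures. For $f$ we have
\[
D_z^2f=2bI,\qquad D_zf_X=\sigma'D_zf_s,\qquad f_{XX}=f_s\sigma''+f_{ss}(\sigma')^2 .
\]
Since $b$ and $f_s$ are positive on a compact set, the Hessian of $f$ is positive definite for large $m$. Fix such an $m$.

The set $\{f=0\}\cap\{\Theta\leq0\}$ is then a compact connected hypersurface with positive principal curvatures, transverse to $\{\Theta=0\}$. Indeed, regularity and transversality can be checked within the slices where $\beta<1$. At the two points with $\beta=1$ we have $D_zf=0$, $f_X=f_s\sigma'\neq0$ and $D_z\Theta\neq0$.

Now put $X=\eps x$, and use the Euclidean metric in the coordinates $(x,z)$. Let $\Omega=\{\Theta\leq0\}$. For a smooth function $h$ of $(X,z)$, and possibly of $t$, with $\zeta\cdot D_zh=0$ on $\partial\Omega$, define
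\[
h^\eps=h-\frac{\eps^2\,\Theta\,\Theta_X\,h_X}{4R^2+\eps^2\Theta_X^2}\qquad\text{on }\Omega\cap\{s\leq1\}.
\]
On $\partial\Omega$ we have $\ip{Dh}{D\Theta}=\eps^2h_X\Theta_X$ and $|D\Theta|^2=4R^2+\eps^2\Theta_X^2$. So $h^\eps$ has zero normal derivative on $\partial\Omega$. Also $h^\eps-h=O(\eps^2)$ in $C^2$ with respect to $(X,z,t)$. Here and below, the implied constants may depend on everything except $\eps$. Set
\[
\Sigma_0=\{(\beta-u)^\eps=0\}.
\]
In the coordinates $(X,z)$, this is a small $C^2$ perturbation of $\{f=0\}$. Positivity of the principal curvatures is affinely invariant. So for small $\eps$, $\Sigma_0$ is a compact connected embedded hypersurface with $A>0$ and free boundary on $\partial\Omega$. Let $\Sigma_t$, $0\leq t<T$, be its flow. Linear functions solve the heat equation on $\Sigma_t$ and $\Omega$ is convex, so $\Sigma_t\subset\Omega$.

\vspace{1ex}
\emph{Step 3: localized comparison.} The function $Wu$ is affine in $z$, so
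\[
Wu_{ij}+u_iW_j+u_jW_i+2u\delta_{ij}=0
\]
for derivatives in the $z$-directions. Let $\pi_{ij}$ be the $z$-block of the orthogonal projection onto $T\Sigma_t$. Its trace lies in $[n-1,n]$. Each derivative in $x$ carries a factor $\eps$, so Lemma \ref{L:evolution}(i) gives
\begin{equation}
\label{E:u}
\Box u=-\pi_{ij}u_{ij}+O(\eps)=\mu u+O(|\nabla u|+\eps),\qquad\mu=\frac{2\tr\pi}W\in\Big[\frac19,2n\Big].
\end{equation}

Let $X_1>0$ be defined by $\sigma(X_1)=\frac12$. Fix $X_0\in\{0,\pm X_1\}$, and let $\beta_0<1$ be the value of $\beta$ at $X_0$. Choose $r>0$ so that $s<1$ and $\frac23\beta_0<\beta<\frac32\beta_0$ for $|X-X_0|\leq r$. Put $k=4r^{-2}e^{2nt}(X-X_0)^2$. We claim that, for small $\eps$,
\begin{equation}
\label{E:two-sided}
u^\eps+k^\eps>\tfrac12\beta_0e^{t/10}\qquad\text{and}\qquad u^\eps-k^\eps<2\beta_0e^{3nt}
\end{equation}
on $\Sigma_t\cap\{|X-X_0|\leq r\}$, for all $t\leq t_1$ with $t<T$.

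Both inequalities hold at $t=0$, where $u=\beta+O(\eps^2)$. They also hold where $|X-X_0|=r$, since $k=4e^{2nt}$ there. Suppose that one of them fails for a first time, and let $\ell$ denote its right-hand side. The left-hand side has zero conormal derivative. So the usual first and second derivative conditions hold at the point of equality, even if it lies on $\partial\Sigma$. In particular $\nabla u=O(\eps)$ there. Note that $\Box k=2nk+O(\eps)$ and $k\geq0$. For the first inequality, \eqref{E:u} gives
\[
0\geq\Box(u^\eps+k^\eps-\ell)\geq\mu(u+k)-\frac\ell{10}-O(\eps)\geq\frac\ell{90}-O(\eps).
\]
For the second it gives
\[
0\leq\Box(u^\eps-k^\eps-\ell)\leq\mu(u-k)-3n\ell+O(\eps)\leq-n\ell+O(\eps).
\]
Both are impossible for small $\eps$. This proves \eqref{E:two-sided}.

\vspace{1ex}
\emph{Step 4: conclusion.} Note that $k^\eps=0$ at $X=X_0$. For $X_0=\pm X_1$ we have $\beta_0=2\sqrt5\,\eta$. By \eqref{E:two-sided}, $0<u^\eps<\frac12$ on $\Sigma_t\cap\{X=\pm X_1\}$. Let $I_\pm$ be the diameter of the ball $\Omega\cap\{X=\pm X_1\}$ in the direction $e_n$. At its endpoints $|u|=1$, so $\Sigma_t$ avoids them. Since $\partial\Sigma_t\subset\partial\Omega$, it follows that $\partial\Sigma_t$ avoids all of $I_\pm$. The mod $2$ intersection number of $\Sigma_t$ with $I_\pm$ is therefore constant, and at $t=0$ it equals $1$. Hence $\Sigma_t$ meets both $I_+$ and $I_-$ for all $t\leq t_1$ with $t<T$.

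If $T>t_1$, then the connected hypersurface $\Sigma_{t_1}$ meets $\{X=0\}$. For $X_0=0$ we have $\beta_0=\frac3{100}$, so \eqref{E:two-sided} gives $u^\eps>2$ at such a point. This contradicts $u\leq1$. Thus $T\leq t_1$, and $\diam\Sigma_t\geq2X_1/\eps$ for all $t<T$.
\end{proof}

\subsection{Loss of convexity on a $C^2$-small barrier}

\begin{proof}[Proof of Theorem \ref{T:rough}]
Use coordinates $(x_0,\dots,x_n)$, with barrier $\{x_0=f(x_1,\dots,x_n)\}$ and $\nu_S$ pointing downwards. Suppose that the theorem fails for some $\delta\leq1$. Then $A\geq0$, and so $|A|\leq H$, along the flow for every admissible $f$.

We have $\Box H=|A|^2H$ and $|NH|\leq CH$. The bounded function $\chi=\arctan(x_0-f)$ satisfies $N\chi\leq-1$ and $|\nabla\chi|+|\Box\chi|\leq C$. Apply the maximum principle to $He^{\pm K\chi}$, with $K=K(n)$ large. This gives $t_0,c_0\in(0,1)$, depending only on $n$, such that $T>t_0$ and
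\[
c_0\leq H\leq c_0^{-1}\qquad\text{on }[0,t_0].
\]

Let $\rho=1-c_0t_0/2$. Let $\vartheta$ be a smooth function supported in the open unit ball of $\R^n$, equal to $1$ near $\rho e_n$ and even in each of $x_1,\dots,x_{n-1}$. For $k\in\mathbb N$, put
\[
f_k=\delta'\vartheta\,\frac{(x_n-\rho)\,x_1^2}{\sqrt{x_1^2+(x_n-\rho)^2+k^{-4}}}.
\]
The fraction is homogeneous of degree two in $(x_1,x_n-\rho,k^{-2})$. So we can fix $\delta'>0$ with $\|f_k\|_{C^2}\leq\delta$ for all $k$. Both $f_k$ and $Df_k$ vanish on $\{x_1=0\}$. By symmetry, the boundary point which starts at $e_n$ moves along the $x_n$-axis, with normal $\nu=e_n$ and speed $H$. It reaches $\rho e_n$ at a time $t_k\in[c_0^2t_0/2,\,t_0/2]$.

Curvature and speed are bounded independently of $k$. So in a backward parabolic neighborhood of $(\rho e_n,t_k)$ of fixed size, the flow near this boundary point is a graph $x_n=\rho+u_k(x,t)$, where $x=(x_0,\dots,x_{n-1})$ and
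\[
|D^2u_k|+|\partial_tu_k|\leq C,\qquad u_k(0,t_k)=0,\qquad Du_k(0,t)=0 .
\]
The free boundary condition reads
\[
\partial_0u_k=\sum_{i=1}^{n-1}\partial_iu_k\,\partial_if_k-\partial_nf_k .
\]
At boundary points with $|x|=O(k^{-1})$ and $|t-t_k|=O(k^{-2})$ we have $u_k=O(k^{-2})$. The right-hand side then equals $-\delta'|x_1|+O(k^{-2})$. Hence a subsequence of $k^2u_k(x/k,\,t_k+t/k^2)$ converges, locally uniformly together with its first spatial derivatives, to a function $w$ on $\{x_0\geq0\}\times(-\infty,0]$ with
\[
\partial_tw=\Delta w,\qquad|D^2w|+|\partial_tw|\leq C,\qquad\partial_0w=-\delta'|x_1|\quad\text{on }\{x_0=0\}.
\]

Let $\Gamma=(-4\pi t)^{-n/2}e^{|x|^2/(4t)}$ for $t<0$. The function
\[
J(t)=\int_{\{x_0>0\}}w\,\partial_1^2\Gamma=\int_{\{x_0>0\}}\Gamma\,\partial_1^2w
\]
is bounded. On the other hand, Green's formula gives
\[
J'(t)=\delta'\int_{\{x_0=0\}}|x_1|\,\partial_1^2\Gamma=2\delta'\int_{\{x_0=x_1=0\}}\Gamma=\frac{\delta'}{2\pi|t|},
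\]
which is not integrable near $t=0$. This contradiction proves the theorem.
\end{proof}

\end{document}
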